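\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand{\skel}{\operatorname{skel}}
\newcommand{\sign}{\operatorname{sign}}

\title[Extending triangulations from a skeleton of $\Delta_{n-1}\times\Delta_{d-1}$]
{Extending triangulations from a skeleton of a product of simplices has two sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santos disproved the \emph{acyclic system conjecture} by finding a triangulation of the $3$-skeleton of a product of two simplices that does not extend to the product. We determine all the triples $(n,d,k)$ for which the $k$-skeleton of $\Delta_{n-1}\times\Delta_{d-1}$ has such a triangulation.

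We also determine the complexity of recognizing the extendable triangulations, for all fixed $d,k\ge2$. The problem reduces to 2-SAT if $k\ge 2\lceil 2d/3\rceil-2$, and it is NP-complete otherwise. In particular, realizability of acyclic systems of permutations is NP-complete already on the edges of a tetrahedron.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $P_{n,d}=\Delta_{n-1}\times\Delta_{d-1}$. All triangulations in this paper use only the vertices of $P_{n,d}$. A triangulation of $P_{n,d}$ determines an ordering of the symbols $1,\dots,n$ on each edge of $\Delta_{d-1}$. This \emph{system of permutations} is \emph{acyclic}: the relative order of any two symbols gives an acyclic orientation of the graph $K_d$ of $\Delta_{d-1}$. Ardila and Ceballos~\cite{AC} proved that for $d=3$ every acyclic system is realized by a triangulation, and conjectured the same for all $d$. Santos~\cite{Santos} restated the conjecture as saying that all triangulations of the $3$-skeleton $\skel_3(P_{n,d})$ extend to $P_{n,d}$, and gave a counter-example in $\Delta_4\times\Delta_3$. He noticed that passing from $\skel_k$ to $\skel_{k+1}$ is always possible for $k=1,3$ but not for $k=2,4$, and asked whether parity continues to decide the matter.

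The closest later work is in two papers. Ceballos, Padrol and Sarmiento~\cite{CPS} proved that compatible triangulations of the faces $\Delta_d\times\Delta_{d-1}$ always extend to $P_{n,d}$. They also constructed non-extendable triangulations of $\partial(\Delta_d)\times\Delta_{d-1}$ for every $d\ge 2$; these are obstructions for all even $k$. Oh~\cite{Oh} found a non-realizable acyclic system in $\Delta_3\times\Delta_3$. He also described the obstructions on the boundary of $\Delta_3\times\Delta_3$ and, by computer, of $\Delta_4\times\Delta_4$; these concern $k=5$ and $k=7$.

Our first result covers the whole range. (The cases $k\le 1$ and $k\ge\dim P_{n,d}$ are trivial.)

\begin{theorem}
\label{thm:range}
Let $2\le d\le n$ and $2\le k<n+d-2$.
\begin{enumerate}
\item All triangulations of $\skel_k(P_{n,d})$ extend to $\skel_{k+1}(P_{n,d})$ if and only if $k\ge 2d-1$ or $k=3$.
\item All of them extend to $P_{n,d}$ if and only if $k\ge 2d-1$ or $k=d=3$.
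\end{enumerate}
\end{theorem}

The positive cases come from~\cite{AC,CPS}. The new cases are all odd $k\ge 9$, and one construction handles every $k\ne3$. Thus the parity pattern stops for good at $k=3$.

Once extension can fail, one wants to know \emph{which} triangulations extend. Let $\mathrm{Ext}(d,k)$ be the problem of deciding, given $n$ and a triangulation of $\skel_k(P_{n,d})$, whether it extends to $P_{n,d}$. Our main result is that there is a second threshold, at about two thirds of the first one.

\begin{theorem}
\label{thm:dichotomy}
Fix $d\ge2$ and $k\ge 2$.
\begin{enumerate}
\item If $k\ge 2\lceil 2d/3\rceil-2$, then $\mathrm{Ext}(d,k)$ reduces to a 2-SAT instance with $O(n^{d+1})$ variables and clauses. Hence it is solvable in polynomial time.
\item If $k< 2\lceil 2d/3\rceil-2$, then $\mathrm{Ext}(d,k)$ is NP-complete.
\end{enumerate}
\end{theorem}

Part (1) rests on a structural fact: in that range the extensions of a given triangulation are closed under majority vote (Corollary~\ref{coro:majority}). Part (2) and its proof show that the acyclic system conjecture cannot be repaired by forbidding finitely many subsystems.

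\begin{corollary}
\label{coro:acyclic}
Fix $d\ge4$. Deciding whether an acyclic system of permutations on $K_d$ is realizable is NP-complete. Moreover, for every $L$ there is a non-realizable acyclic system on $K_d$ whose restriction to any $L$ symbols is realized by a regular triangulation.
\end{corollary}

Theorem~\ref{thm:range} is proved in Section~\ref{sec:range}, and the two parts of Theorem~\ref{thm:dichotomy} in Sections~\ref{sec:easy} and~\ref{sec:hard}. Section~\ref{sec:prelim} collects the known facts that we use. Throughout the paper we put
\[
m:=\lfloor k/2\rfloor+1,
\]
so that the condition in Theorem~\ref{thm:dichotomy}(1) reads $2d\le 3m$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and matchings}

We use the standard dictionary of~\cite[Section 6.2]{DRS}. Let $K$ be the complete bipartite graph whose \emph{nodes} are $d$ \emph{rows} and $n$ \emph{columns}. The columns are the symbols of the introduction. Vertices of $P_{n,d}$ are edges of $K$, and simplices are forests. Faces of $P_{n,d}$ are complete bipartite subgraphs, and a face with $\nu$ nodes has dimension $\nu-2$. We regard a triangulation $T$ as a family of forests, closed under taking subsets.

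A \emph{multigraph} is a non-negative integer vector indexed by the edges of $K$, and a \emph{graph} is a $0/1$ vector, or a set of edges. We write $\deg X$ for the degree vector of a multigraph $X$. Every point of $P_{n,d}$ is in the relative interior of exactly one simplex of $T$, and all simplices are unimodular. Therefore:
\begin{quote}
For each degree vector $b$ there is exactly one multigraph $T(b)$ of degree $b$ whose support belongs to $T$.
\end{quote}

We identify an oriented cycle $Z$ with the vector $Z^+-Z^-$, where $Z^+$ consists of the edges traversed from a row to a column and $Z^-$ of the others. The matchings $Z^+$ and $Z^-$ are the \emph{halves} of $Z$. They have the same degree, so at most one is in $T$. We say that $Z$ has \emph{sign $\epsilon$ in $T$} if $Z^\epsilon\in T$. A \emph{circulation} is a vector of degree zero. For every non-zero circulation $x$ there is a cycle $Z$ with $x>0$ on $Z^+$ and $x<0$ on $Z^-$. Applying this to $G-T(\deg G)$ shows that \emph{a graph $G$ is in $T$ if and only if all the matchings contained in $G$ are in $T$}.

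The following theorem is due to Oh and Yoo~\cite{OY}; see Yao~\cite{Yao} for a corrected proof. We state it as in~\cite[Section 2]{CPS}.

\begin{theorem}
\label{thm:OY}
A set $\mathcal M$ of matchings is the set of matchings of a triangulation of $P_{n,d}$ if and only if the following hold.
\begin{enumerate}
\item[(M1)] Every set of nodes with equally many rows and columns has exactly one perfect matching in $\mathcal M$.
\item[(M2)] Subsets of members of $\mathcal M$ are in $\mathcal M$.
\item[(M3)] If $\emptyset\ne M\in\mathcal M$ does not cover the node $v$, then replacing some edge $tu$ of $M$ by the edge $tv$ gives a member of $\mathcal M$.
\end{enumerate}
\end{theorem}

\subsection{Skeleta and acyclic systems}

Part (2) of the next lemma is the extension theorem of~\cite{CPS}, with the same proof.

\begin{lemma}
\label{lemma:skeleton}
Let $S$ be a triangulation of $\skel_k(P_{n,d})$.
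\begin{enumerate}
\item A triangulation $T$ of $P_{n,d}$ extends $S$ if and only if $T$ and $S$ have the same matchings with at most $m$ edges.
\item If $k\ge 2d-1$, then $S$ extends to $P_{n,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matching lies in the $k$-skeleton exactly when it has at most $m$ edges, and a triangulation of a face is determined by its matchings. This gives (1). For (2), each instance of (M1)--(M3) takes place in a face with at most $2d+1$ nodes, and $S$ triangulates that face.
\end{proof}

A system of permutations records the matchings with two edges. It is acyclic if and only if it comes from a triangulation of the $3$-skeleton~\cite[Lemma 1.1]{Santos}. So $\mathrm{Ext}(d,3)$ is the realizability problem for acyclic systems on $K_d$.

\subsection{Weights and ties}
\label{sec:weights}

A \emph{weight} $w$ is a real function on the edges, extended linearly to vectors. If $w(Z)\neq0$ for all cycles $Z$, then $w$ defines a \emph{regular} triangulation, in which $T(b)$ is the heaviest multigraph of degree $b$. Its simplices are the graphs that contain no $Z^-$ with $w(Z)>0$. For an arbitrary weight $w$, a multigraph is \emph{optimal} if none of the same degree is heavier. A matching is \emph{strict} if it is the only optimal one on its nodes. Adding a constant to all the edges at one node does not affect these notions.

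Let $\sigma$ assign a sign $\pm$ to each oriented cycle of length at most $k+2$. We call $\sigma$ \emph{coherent} on a face $F$ if some weight $w_F$ has $\sign w_F(Z)=\sigma(Z)$ for all such cycles in $F$. If $\sigma$ is coherent on all faces of dimension at most $k$, the regular triangulations of these faces agree on intersections. They form a triangulation $S_\sigma$ of $\skel_k(P_{n,d})$, whose simplices are the graphs on at most $k+2$ nodes containing no $Z^-$ with $\sigma(Z)=+$.

We say that $\sigma$ \emph{refines} $w$ if $\sigma(Z)=\sign w(Z)$ whenever $w(Z)\ne0$. In that case $S_\sigma$ contains every strict matching with at most $m$ edges.

\section{Extension fails below the first threshold}
\label{sec:range}

\subsection{An obstruction from theta graphs}

We first show that the strict matchings of a weight control a triangulation even where the weight has ties.

\begin{lemma}
\label{lemma:optimal}
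Let $w$ be a weight on a face $F$, and let $T$ be a triangulation of $F$ containing all the strict matchings in $F$. Then $T(b)$ is optimal for every $b$.
\end{lemma}

\begin{proof}
If $T(b)$ is not optimal, it contains some $Z^-$ with $w(Z)>0$. Hence $T$ contains a non-optimal matching. Let $M$ be a smallest one. An optimal matching on the nodes of $M$ is not in $T$, so it is not strict. Thus there are two distinct optimal matchings $M_1,M_2$ on these nodes. By linear programming duality we may add constants at the nodes so that $w\le0$ on $M$ and $w=0$ on $M_1\cup M_2$. Some $e_1\in M$ then has $w(e_1)<0$.

Consider a cycle through $e_1$ with one half in $M$ and the other in $M_1\cup M_2$. The first half is a non-optimal matching of $T$, so it is all of $M$. In particular $M\cup M_1$ is a single cycle. Write $M=\{e_1,\dots,e_s\}$ so that $M_1$ joins the column of $e_i$ to the row of $e_{i+1}$, where $e_{s+1}=e_1$. Let $i$ be the first index at which $M_2$ does otherwise. Then $M_2$ joins the column of $e_i$ to the row of some $e_j$ with $i+1<j\le s+1$. This shortcut gives a cycle of the above kind that misses $e_{i+1}$, a contradiction.
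\end{proof}

A \emph{theta graph} is a union of three paths with the same two ends and no other common nodes. We always orient its three cycles so that $C_1+C_2+C_3=0$.

\begin{lemma}
\label{lemma:theta}
Let $\Theta\subset K$ be a theta graph whose paths have length at least two, and let $F$ be the face spanned by its nodes. Let $w$ be zero on $\Theta$ and negative on the other edges of $F$. Let $T$ be a triangulation of $F$ containing all the strict matchings in $F$. Then each of $C_1,C_2,C_3$ has a sign in $T$, and the three signs are not all equal.
\end{lemma}

\begin{proof}
The cycle $C_i$ is induced in $\Theta$, so its halves are the only optimal matchings on its nodes. By Lemma~\ref{lemma:optimal}, one of them is in $T$.

Number the edges of each path starting from the same end $s$. Let $O_i$ and $E_i$ be the odd and the even edges of the $i$-th path. The graphs
\[
X_1=O_1\cup E_2\cup E_3,\qquad X_2=E_1\cup O_2\cup E_3,\qquad X_3=E_1\cup E_2\cup O_3
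\]
have the same degree vector $b$, which equals $1$ at $s$ and at all inner nodes of the paths. They are the only multigraphs of degree $b$ supported on $\Theta$, because the edge used at $s$ determines the rest. By Lemma~\ref{lemma:optimal} one of them, say $X_1$, is in $T$.

Up to renumbering the cycles and reversing all three, $C_1$ leaves $s$ along the first path and returns along the second, while $C_3$ leaves along the third and returns along the first. Then $C_1$ traverses its half $O_1\cup E_2$ away from the side of $K$ containing $s$, and $C_3$ traverses its half $O_1\cup E_3$ towards that side. So $C_1$ and $C_3$ have opposite signs in $T$.
\end{proof}

The conclusion is the familiar corank two condition on circuit signatures of oriented matroids; see~\cite[Section 7.1]{OM} for its dual form. In the next construction, for odd $k$, the matchings $X_1,X_2,X_3$ block one another cyclically. This is the mechanism that Oh~\cite{Oh} identified in $\Delta_3\times\Delta_3$ and $\Delta_4\times\Delta_4$.

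\begin{proposition}
\label{prop:boundary}
Let $d\le n$ and $k<n+d-2$, with $2\le k\le 2d-2$ and $k\ne3$. Then some triangulation of $\skel_k(P_{n,d})$ does not extend to $\skel_{k+1}(P_{n,d})$.
\end{proposition}

\begin{proof}
If $k$ is even, take a theta graph $\Theta$ with paths of lengths $2,2,k$ between two rows. It has $k/2+1$ rows and $k/2+2$ columns. If $k$ is odd, take paths of lengths $3,3,k-2$, with $(k+3)/2$ rows and as many columns. The hypotheses imply that $\Theta$ fits in $K$. It has $k+3$ nodes, so it spans a face $F$ of dimension $k+1$.

Give weight zero to the edges of $\Theta$, and weights $-2^a$ with distinct integer exponents to the other edges of $K$. Up to orientation, the only cycles of weight zero are $C_1,C_2,C_3$, and each has at most $k+2$ nodes. Let $\sigma$ refine $w$, with $\sigma(C_1)=\sigma(C_2)=\sigma(C_3)=+$. Any two of the $C_i$ cover $\Theta$, so a face of dimension at most $k$ contains at most one of them. A small perturbation of $w$ shows that $\sigma$ is coherent on that face.

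Suppose that $S_\sigma$ extends to a triangulation $T$ of $F$. No strict matching covers all the nodes of $F$: for even $k$ their number is odd, and for odd $k$ the three matchings $X_i$ are optimal. Hence $T$ contains all strict matchings in $F$. It contains no $C_i^-$, and this contradicts Lemma~\ref{lemma:theta}.
\end{proof}

\subsection{Forcing a matching with one extra symbol}

In~\cite{Santos}, extra symbols are used to force the tilings of two hexagons. We need the following general form of that idea.

\begin{lemma}
\label{lemma:witness}
Let $M$ be a matching with set of rows $I$, and let $z$ be a column not covered by $M$. Suppose that a triangulation $T$ contains $\{ic,jz\}$ for all $ic\in M$ and $j\in I\setminus\{i\}$. Then $M\in T$.
\end{lemma}

\begin{proof}
Restrict $T$ to the face spanned by $M$ and $z$. The star $\{iz:i\in I\}$ is a face of the polytope, so it lies in a spanning tree belonging to this restriction. Every column $c\ne z$ is a leaf of that tree. Let $ic\in M$. If $c$ were attached to a row $j\neq i$, then $T$ would contain both $\{jc,iz\}$ and $\{ic,jz\}$. So the tree contains $M$.
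\end{proof}

This gives a short proof of the case $k=3$, which for $n=d=4$ is due to Oh~\cite{Oh}.

\begin{proposition}
\label{prop:cube}
If $n,d\ge4$, some triangulation of $\skel_3(P_{n,d})$ does not extend to $P_{n,d}$.
\end{proposition}

\begin{proof}
Take a copy of the graph of the $3$-cube in $K$. Give weight zero to its edges, and distinct weights $-2^a$ to all others. Let a row $r$ and a column $z$ be antipodal nodes of the cube, and orient the hexagon $Z$ formed by the other six. Orient the six squares of the cube so that the three through $z$ add up to $Z$ and the three through $r$ add up to $-Z$. Let $\sigma$ refine $w$ and be positive on these six squares. Two squares cover at least six nodes, so $\sigma$ is coherent on faces of dimension at most three.

Suppose that $T$ extends $S_\sigma$. Let $ic\in Z^+$ and let $j\ne i$ be a row of $Z$. If $jc$ is an edge of $Z$, then $\{ic,jz\}$ is the positive half of one of the six squares. Otherwise it is a strict matching. In both cases it is in $T$, so $Z^+\in T$ by Lemma~\ref{lemma:witness}. The same argument with the row $r$ in place of the column $z$ gives $Z^-\in T$, which is impossible.
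\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Extension to $P_{n,d}$ holds for $k\ge2d-1$ by Lemma~\ref{lemma:skeleton}, and for $k=d=3$ by the theorem of Ardila and Ceballos~\cite[Theorem 4.2]{AC} quoted in the introduction. These cases include $\Delta_3\times\Delta_1$ and $\Delta_2\times\Delta_2$ with $k=3$. So a triangulation of the $3$-skeleton extends to each $4$-face, and hence to the $4$-skeleton. Propositions~\ref{prop:boundary} and~\ref{prop:cube} give all the negative cases.
\end{proof}

\begin{corollary}
Let $1\le a\le b$. All triangulations of the boundary of $\Delta_a\times\Delta_b$ extend to the interior if and only if $b\ge a+2$ or $a=b\le2$. \qed
\end{corollary}

\section{Above the second threshold, extension is 2-SAT}
\label{sec:easy}

In this section $2d\le 3m$. A cycle is \emph{short} if its length is at most $2m$. A degree vector $b$ is \emph{basic} if its entries are $0$ or $1$, except that one entry may be $2$. Every multigraph of basic degree is a graph. Since there are only $d$ rows, it has at most $d+1\le 3m/2+1$ edges and at most $2d+1\le 3m+1$ nodes.

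\subsection{A basic degree vector has at most two representatives}

The following lemma says that two extensions of the same skeleton stay close to one another. No regularity is assumed.

\begin{lemma}
\label{lemma:close}
Let $T_1,T_2$ be triangulations of $P_{n,d}$ that agree on the $k$-skeleton. Let $b$ be basic and $X_i=T_i(b)$. If $B\subset X_2$ and $|B|\le m/2$, then $X_1\cup B\in T_1$.
\end{lemma}

\begin{proof}
Let $Y=T_1(b+\deg B)$. Counted with multiplicity, $Y$ has at most $(3m/2+1)+m/2=2m+1$ edges. The multigraph $Y+(X_2-B)$ has degree $2b$, so it decomposes into even cycles, where a double edge counts as a cycle. Taking alternate edges along these cycles splits it into two multigraphs of degree $b$:
\[
N_1=Y_1+W_1,\qquad N_2=Y_2+W_2,\qquad\text{with}\quad Y_1+Y_2=Y,\quad W_1+W_2=X_2-B.
\]
We may assume that $Y_2$ has at most $m$ edges.

The circulation $N_2-X_2$ is positive only on edges of $Y_2$ and negative only on edges of $X_2$. If it were non-zero, there would be a short cycle with one half in $T_1$ and the other in $T_2$. This is impossible, since $T_1$ and $T_2$ have the same matchings with at most $m$ edges. So $N_2=X_2$, and therefore $N_1=Y-B$. This multigraph has degree $b$ and its support is in $T_1$, so it equals $X_1$. Thus $Y=X_1+B$, and its support $X_1\cup B$ is in $T_1$.
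\end{proof}

\begin{proposition}
\label{prop:two}
Let $T_1,T_2,T_3$ be triangulations of $P_{n,d}$ that agree on the $k$-skeleton, and let $b$ be basic. Then two of the graphs $X_i=T_i(b)$ are equal.
\end{proposition}

\begin{proof}
Call a graph \emph{admissible} if all its matchings with at most $m$ edges belong to the common triangulation of the skeleton. The two halves of a short cycle cannot both be admissible. Each union $X_i\cup X_j$ is admissible. Indeed, a matching in it with at most $m$ edges has at most $m/2$ edges outside $X_i$ or at most $m/2$ edges outside $X_j$, so Lemma~\ref{lemma:close} applies.

We need two counts. First, two cycles that are not short and share at most one node cover at least $4m+3>3m+1$ nodes. Second, a theta graph with at most $3m+1$ nodes has at most $3m+2$ edges. The lengths of its three cycles add up to at most $6m+4<3(2m+2)$, so one of them is short.

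An admissible graph has no short cycle, so by these counts $X_i\cup X_j$ contains at most one cycle. Suppose that $X_1,X_2,X_3$ are distinct. Then the non-zero circulations $Z=X_1-X_3$ and $Z'=X_1-X_2$ are single cycles, and they have different edge sets. Neither is short, so they share at least two nodes. Hence $Z'$ contains a path $R$ such that $Z\cup R$ is a theta graph. On the edges of $R$ the graphs $X_1$ and $X_3$ agree with each other and disagree with $X_2$. So
\[
R\subset X_1\cup X_2\qquad\text{and}\qquad R\subset X_3\cup X_2.
\]
The theta graph contains a short cycle, which must consist of $R$ and an arc of $Z$. That arc alternates between $X_1$ and $X_3$. So one half of the short cycle lies in $X_1\cup R\subset X_1\cup X_2$, and the other in $X_3\cup R\subset X_3\cup X_2$. Both halves are admissible, a contradiction.
\end{proof}

\subsection{A criterion for extendability}

Let $S$ be a triangulation of $\skel_k(P_{n,d})$. For a basic $b\neq 0$, let $F_b$ be the face spanned by the support of $b$, and put
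\[
\mathcal L(b)=\{T(b):\ T\text{ is a triangulation of $F_b$ that agrees with $S$ on }\skel_k(F_b)\}.
\]
Put also $\mathcal L(0)=\{\emptyset\}$. The face $F_b$ has at most $d$ rows, so Proposition~\ref{prop:two} applies to it and gives $|\mathcal L(b)|\le 2$.

\begin{proposition}
\label{prop:criterion}
The triangulation $S$ extends to $P_{n,d}$ if and only if one can choose $X(b)\in\mathcal L(b)$, for all basic $b$, so that
\begin{equation}
\label{eq:binary}
X(\deg M)=M\quad\text{for every $b$ and every matching } M\subset X(b).
\end{equation}
\end{proposition}

\begin{proof}
If $T$ extends $S$, take $X(b)=T(b)$. Conversely, let $\mathcal M$ consist of those $X(b)$ that are matchings. It satisfies (M1) and (M2), and its members with at most $m$ edges are the matchings of $S$. By Theorem~\ref{thm:OY} and Lemma~\ref{lemma:skeleton}, only (M3) remains. We use the usual argument relating the forms of the linkage axiom~\cite{BZ}.

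Let $M$ and $v$ be as in (M3). We assume that $v$ is a column; the other case is symmetric. Let $I$ be the set of rows of $M$, and let $J$ consist of $v$ and the columns of $M$. For $c\in J$, let $M_c\in\mathcal M$ be the matching between $I$ and $J\setminus\{c\}$, so that $M=M_v$. For $r\in I$, let $b_r$ be $2$ at $r$, $1$ at the other nodes of $I\cup J$, and $0$ elsewhere. Let $rc$ and $rc'$ be the two edges of $X(b_r)$ at $r$. By~\eqref{eq:binary}, deleting one or the other gives $M_c$ and $M_{c'}$. So these two matchings differ only in the partner of $r$.

Join $c$ to $c'$ by an edge labeled $r$. Doing so for each $r\in I$ gives $|J|-1$ edges on the set $J$. They form no cycle, since around a cycle the partner of each label would change exactly once. So they form a spanning tree. Any edge of this tree at $v$ gives the replacement required in (M3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
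There are $O(n^{d+1})$ basic vectors. Each $F_b$ has at most $2d+1$ nodes, so $\mathcal L(b)$ is found by a search of bounded size. If some list is empty, the answer is no. Otherwise each $X(b)$ is a constant or a Boolean variable. For each $b$, condition~\eqref{eq:binary} is a bounded number of implications between two of them.
\end{proof}

\begin{corollary}
\label{coro:majority}
Let $2d\le3m$, and let $T_1,T_2,T_3$ extend the same triangulation $S$ of $\skel_k(P_{n,d})$. Then the matchings that belong to at least two of the $T_i$ are the matchings of a triangulation extending $S$.
\end{corollary}

\begin{proof}
Let $X(b)$ be the value that occurs at least twice among the $T_i(b)$. A matching contained in $X(b)$ belongs to two of the $T_i$, so~\eqref{eq:binary} holds.
\end{proof}

\section{Below the second threshold, extension is NP-complete}
\label{sec:hard}

In this section $2d>3m$. Since $m\ge2$, we have $d\ge\lfloor 3m/2\rfloor+1\ge m+2$. The problem $\mathrm{Ext}(d,k)$ is in NP: by Theorem~\ref{thm:OY}, the $O(n^d)$ matchings of an extension are a certificate.

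We reduce from the following NP-complete problem~\cite{Lovasz}. Given a family of three-element sets with union $U$, decide whether it has a \emph{proper coloring}, that is, a map $\chi:U\to\{+,-\}$ that is constant on none of the triples. The point is that $K$ now has room for a theta graph with no short cycle. Lemma~\ref{lemma:theta} then imposes a ``not all equal'' condition on three signs that the skeleton leaves free. (Graphs with many parallel copies of their edges were used by Liu~\cite{Liu} to control triangulations of $P_{n,d}$, for a different purpose.)

We fix a constant $L\ge 2d$.

\subsection{An auxiliary graph}

We build a bipartite graph $H$ whose nodes are \emph{pegs} and \emph{columns}. Each peg $u$ is assigned one of the $d$ rows, denoted $\rho(u)$. A set of pegs, or a subgraph, is \emph{rainbow} if its pegs have distinct rows. Start with the following disjoint rainbow graphs, called \emph{cores}:
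\begin{itemize}
\item For each $x\in U$, an oriented cycle $V_x$ of length $2m+2$.
\item For each triple $\{x_1,x_2,x_3\}$ and each $\epsilon\in\{+,-\}$, a theta graph with three paths of length $m+1$ that start at a peg. It has $\lfloor 3m/2\rfloor+1\le d$ pegs.
\end{itemize}
For each such theta graph, with cycles $C_1,C_2,C_3$, and for $i=1,2,3$, we join $V_{x_i}$ to $C_i$ by a \emph{tube}. We call $\epsilon$ the sign of these three tubes.

A tube from $A$ to $B$ is the union of a sequence of oriented rainbow cycles $A=Z_0,Z_1,\dots,Z_q=B$ of length $2m+2$. The cycle $Z_i$ arises from $Z_{i-1}$ by replacing the node in one position by a node that has not appeared earlier in the sequence. A \emph{round} replaces all the columns, one at a time. A \emph{peg move} replaces one peg by a peg whose row is absent from the current cycle. The sequence alternates rounds and peg moves, and it begins and ends with a round.

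Since $d\ge m+2$, there is always an absent row. We first go through the peg positions $2L+2$ times, replacing each peg in turn. Then we bring the rows to those of $B$, one position at a time. If the row wanted in a position is in use elsewhere, a preliminary peg move frees it. Finally we identify the last cycle with $B$. The number of steps is bounded in terms of $m$ and $L$. The nodes outside $A\cup B$ belong to this tube only.

The \emph{squares} of the tube are the oriented $4$-cycles $Q_i=Z_i-Z_{i-1}$. Each $Z_{i-1}\cup Z_i$ is a rainbow theta graph with paths of lengths $2,2,2m$ and with cycles $Z_{i-1}$, $Q_i$, $-Z_i$. We call these theta graphs, and the theta cores, \emph{gadgets}. Gadgets are induced subgraphs of $H$, and:
\begin{equation}
\label{eq:rainbow}
\parbox{0.82\textwidth}{For each column $c$, the neighbors of $c$ and the pegs of all the gadgets containing $c$ together form a rainbow set.}
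\end{equation}
Indeed, if $c$ is in a core then all these pegs are in that core, because tubes begin and end with a round. Any other column is present during exactly one peg move, and all these pegs are in the gadget of that move.

The \emph{patch} of a core $\Gamma$ is the union of $\Gamma$ and the tubes attached to it. Following the tubes away from $\Gamma$, the patch is built by adding nodes of degree two, each of which closes one square. So every circulation $Z$ on the patch has a unique expression
\[
Z=\pi(Z)+\sum_Q a_Q\,Q ,
\]
where $\pi(Z)$ is a circulation on $\Gamma$ and $Q$ runs over the squares. The map $\pi$ is induced by folding each tube, position by position, onto its cycle in $\Gamma$. Since $\Gamma$ has girth $2m+2$, we have $\pi(Z)=0$ for every cycle of length at most $2m$. We define
\[
\kappa(Z)=\sum_Q \epsilon(Q)\,a_Q,
\]
where $\epsilon(Q)=\pm1$ is the sign of the tube of $Q$.

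Given a proper coloring $\chi$, we also choose a linear functional $\phi$ on the circulations of each core. We require $\sign\phi(V_x)=\chi(x)$, and $\sign\phi(C_i)=\chi(x_i)$ in both theta cores of a triple $\{x_1,x_2,x_3\}$. This is compatible with $C_1+C_2+C_3=0$ because $\chi$ is not constant on the triple.

\begin{lemma}
\label{lemma:patch}
Every connected subgraph of $H$ with at most $L$ columns lies in a patch. For a cycle $Z$ lying in a patch, the following do not depend on the choice of patch:
\begin{enumerate}
\item whether $\pi(Z)=0$ and, if so, the value $\kappa(Z)$;
\item the sign of $\phi(\pi(Z))$, when a proper coloring is given.
\end{enumerate}
\end{lemma}

\begin{proof}
In a tube, every path from $A$ to $B$ meets every $Z_i$, and at least $2L+2$ of the $Z_i$ are pairwise disjoint. So such a path has more than $L$ columns. Hence a connected subgraph with at most $L$ columns that meets a core stays in the patch of that core. One that meets no core lies in a single tube.

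The patches of $V_x$ and $V_y$, for $x\ne y$, meet in disjoint paths. The patches of two theta cores meet in some of the cycles $V_x$. The patches of $V_x$ and of a theta core meet in the tube between them, if there is one. So it suffices to compare the patches at the two ends of a tube, for a cycle $Z$ in that tube. Since $B=A+\sum Q_i$, the two expressions of $Z$ are
\[
Z=\lambda A+\sum a_iQ_i=\lambda B+\sum(a_i-\lambda)Q_i .
\]
This proves (1). It also proves (2), because $\phi(A)$ and $\phi(B)$ are non-zero and have the same sign.
\end{proof}

The proof also shows that if $Z$ lies in more than one patch and $\phi(\pi(Z))=0$, then $\pi(Z)=0$. So $\kappa(Z)$ is well defined whenever $\phi(\pi(Z))=0$.

\subsection{The triangulation of the skeleton}

Take for the moment the columns of $K$ to be those of $H$. By~\eqref{eq:rainbow}, the map $uc\mapsto\rho(u)c$ identifies the edges of $H$ with distinct edges of $K$. Put
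\[
w(\rho(u)c)=2^{a(u)}\quad\text{for } uc\in H,\qquad w(e)=-2^{a(e)}\quad\text{for all other edges } e,
\]
where $a$ numbers the pegs and these other edges $1,2,3,\dots$. Distinct powers of two cannot cancel. So the cycles of weight zero in $K$ are exactly the rainbow cycles of $H$.

Consider the face spanned by a gadget. By~\eqref{eq:rainbow}, and since gadgets are induced, the only edges of $H$ in this face are those of the gadget. For each peg $u$ of the gadget, subtract $2^{a(u)}$ at the row $\rho(u)$. The weight on the face is then as in Lemma~\ref{lemma:theta}.

Now, for each gadget and each strict matching $M$ in its face, we add a new column $z$, the \emph{witness} of $M$. Consider the inequalities
\[
p_i-p_j\le w(ic)-w(jc)-1/d\qquad(ic\in M,\ \ j\ne i \text{ a row of } M).
\]
The matching $M$ is heavier by at least $1$ than any other on its nodes. So the right-hand sides have non-negative sum around every directed cycle of rows, and a shortest path computation gives a solution in $\frac1d\Z$. Put $p_j=0$ for the remaining rows. Define $w(jz)=p_j+2^{-a(jz)}/d$, where the numbering $a$ is continued over all edges at witnesses. This has two consequences:
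\begin{itemize}
\item All the matchings $\{ic,jz\}$ in the hypothesis of Lemma~\ref{lemma:witness} are strict.
\item The weight of a cycle through a witness is not in $\frac1d\Z$. So the cycles of weight zero are still the rainbow cycles of $H$.
\end{itemize}
Let $n$ be the total number of columns. Let $g$ be an auxiliary weight that gives distinct powers of two to all edges of $K$.

A rainbow cycle has at most $d\le L$ columns, so it lies in a patch. For a cycle $Z$ of $K$ of length at most $k+2$, that is, at most $2m$, let $\sigma(Z)$ be the sign of the first non-zero entry of
\[
\bigl(w(Z),\ \kappa(Z),\ g(Z)\bigr).
\]
Given a proper coloring $\chi$, and for a cycle of any length, let $\sigma_\chi(Z)$ be the sign of the first non-zero entry of
\[
\bigl(w(Z),\ \phi(\pi(Z)),\ \kappa(Z),\ g(Z)\bigr).
\]
An entry is consulted only if the previous ones vanish, so both rules are well defined by Lemma~\ref{lemma:patch} and the remark after it. Both refine $w$, and they agree on cycles of length at most $2m$.

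\begin{lemma}
\label{lemma:coherent}
The rule $\sigma$, and the rule $\sigma_\chi$ for each proper coloring $\chi$, are coherent on every face with at most $L$ columns.
\end{lemma}

\begin{proof}
The edges of $H$ at the columns of the face form a subgraph of $H$, each of whose components lies in a patch. Choose a patch for each component. On the circulations of that component, $\kappa$ and $\phi\circ\pi$ are linear, so they are given by weights on its edges. Together these define weights $\kappa'$ and $\phi'$ on $K$, equal to zero on all other edges. A cycle of the face with $w(Z)=0$ is a cycle of one component. Hence, for small $t>0$, the weight $w+t\kappa'+t^2g$ induces $\sigma$ on the face, and $w+t\phi'+t^2\kappa'+t^3g$ induces $\sigma_\chi$.
\end{proof}

Faces of dimension at most $2d-1$ have at most $2d\le L$ columns, and $k\le 2m-1\le 2d-1$. So $S=S_\sigma$ is a triangulation of $\skel_k(P_{n,d})$, whether or not a proper coloring exists. It can be computed in polynomial time: $n$ is linear in the number of triples, the weights have polynomially many bits, and $\kappa$ is found by linear algebra.

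\subsection{Extensions and proper colorings}

\begin{proposition}
\label{prop:reduction}
The following are equivalent:
\begin{enumerate}
\item The family of triples has a proper coloring.
\item $S$ extends to a triangulation of $P_{n,d}$.
\item Some triangulation of $P_{n,d}$ has the same two-edge matchings as $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be a proper coloring. By Lemma~\ref{lemma:coherent}, the rule $\sigma_\chi$ defines a triangulation of $\skel_{2d-1}(P_{n,d})$ that extends $S$. It extends further to $P_{n,d}$ by Lemma~\ref{lemma:skeleton}. So (1) implies (2), which clearly implies (3).

Let $T$ be as in (3). By Lemma~\ref{lemma:witness}, applied to the witnesses, $T$ contains every strict matching in the face of every gadget. So Lemma~\ref{lemma:theta} applies to all gadgets. In particular, each $V_x$ has a sign in $T$; call it $\chi(x)$.

Consider a tube of sign $\epsilon$. Its squares have $w(Q_i)=0$ and $\kappa(Q_i)=\epsilon$, so they have sign $\epsilon$ in $T$. The cycles $Z_{i-1}$, $Q_i$ and $-Z_i$ do not all have the same sign. Hence, if $Z_{i-1}$ has sign $\epsilon$, so does $Z_i$.

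Suppose that $\chi$ takes the constant value $\epsilon$ on some triple. Follow the three tubes of sign $\epsilon$ belonging to that triple. All three cycles of the theta core where they end have sign $\epsilon$ in $T$, contradicting Lemma~\ref{lemma:theta}. So $\chi$ is proper.
\end{proof}

This completes the proof of Theorem~\ref{thm:dichotomy}(2).

\begin{proof}[Proof of Corollary~\ref{coro:acyclic}]
Take $k=3$. Then $m=2$, and $2d>3m$ means $d\ge4$, so the first statement is Theorem~\ref{thm:dichotomy}(2). For the second we may assume $L\ge2d$. Apply the construction to the ten triples of a five-element set, which have no proper coloring. By Proposition~\ref{prop:reduction}, the acyclic system of $S$ is not realizable. Its restriction to any $L$ symbols is realized by the regular triangulation given by the weight $w+t\kappa'+t^2g$ in the proof of Lemma~\ref{lemma:coherent}.
\end{proof}

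\end{document}
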